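\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{{\boldsymbol{H}}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\DR}{\mathbf{DR}}
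\newcommand{\gr}{\mathrm{gr}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Nils}{\mathbf{Nils}}
\newcommand{\Topo}{\mathbf{Topo}}
\newcommand{\ii}{\mathrm{i}}

\title[Nearby cycles without slopes: a direct comparison]{A direct proof of the comparison theorem for nearby cycles without slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kochersperger's theorem: for a regular holonomic $\cD$-module without slopes, the de Rham functor takes algebraic nearby cycles to topological nearby cycles, compatibly with iteration in any order. All the variables are treated at once. The two results on which the original proof rests, the comparison theorem for one function and Maisonobe's theorem on iterated topological nearby cycles, are not used and are recovered for these modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

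\subsection{Comparison for one function}

Two nearby cycle functors are attached to a holomorphic function $f$ on a complex manifold. The first, due to P.~Deligne, acts on constructible complexes. The second, due to B.~Malgrange \cite{Mal} and M.~Kashiwara \cite{K83}, acts on holonomic $\cD$-modules. On regular modules they correspond under the de Rham functor, monodromy included. Proofs by means of functions of Nilsson class can be found in \cite[\S3.4]{Sai} and \cite{MM}.

\subsection{Comparison for several functions}

Iterated nearby cycles along $f_1,\dots,f_p$ usually depend on the order of the functions. Ph.~Maisonobe \cite{Mai} proved that they do not under the condition \emph{without slopes}. M.~Kochersperger \cite{Ko} then joined the algebraic and topological nearby cycles of $(f_1,\dots,f_p)$ by a chain of four morphisms. He showed that these are isomorphisms, and that their composite agrees with every iterated comparison isomorphism. His proof is an induction on $p$. It starts from the theorem for one function, and the inductive step relies on Maisonobe's topological theorem (see also \cite{Nad} for a microlocal approach to the latter).

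We prove the same statement, for the same chain of morphisms (Theorem~\ref{main} and Corollary~\ref{graph}), without either of these two theorems. There are three steps.
\begin{enumerate}
\item Each term of the $V$-filtration is the smallest submodule whose quotient satisfies an eigenvalue condition (Lemma~\ref{key}). This gives all the algebra we need, with no good multifiltrations, compatible filtrations or hypercomplexes.
\item The de Rham complex with coefficients of Nilsson class computes the algebraic nearby cycles. By regularity this can be checked on formal power series, where it is elementary.
\item At a point, the cohomology of the topological nearby cycles is the dual of a finitely generated $\C[\Z^p]$-module, and the cohomology with Nilsson coefficients is a subspace of this dual which separates points. By step (2) the subspace is finite-dimensional, so it is the whole dual.
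\end{enumerate}
Compatibility with iteration is then a matter of three identities between explicit maps of complexes.

From the theory of $\cD$-modules we take the following classical facts about a regular holonomic $\cD_X$-module $\cM$. De Rham complexes begin in degree $0$.
\begin{itemize}
\item[(R1)] $\DR_X\cM$ is constructible \cite{K75}.
\item[(R2)] Let $\mathcal E$ be a regular meromorphic connection with poles along a divisor $D$, and let $\iota:X\setminus D\to X$ be the inclusion. Then $\cM\otimes\mathcal E$ is regular holonomic, and $\DR_X(\cM\otimes\mathcal E)\to R\iota_*\iota^{-1}\DR_X(\cM\otimes\mathcal E)$ is an isomorphism \cite[Ch.~V]{Bj}.
\item[(R3)] For $x\in X$, the map $(\DR_X\cM)_x\to\DR_X(\widehat\cO_{X,x}\otimes_{\cO_{X,x}}\cM_x)$ is a quasi-isomorphism. This is the comparison of convergent and formal solutions \cite[Ch.~VI]{KK} for the dual of $\cM$.
\item[(R4)] The algebraic nearby cycles of $\cM$ along one smooth hypersurface are regular holonomic \cite{K83,MM}.
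\end{itemize}

The morphisms are those of \cite{Ko}, and the properties of the multifiltration which we reprove are known for coherent modules \cite{Mai,Ko}. The shifting of roots in Lemma~\ref{key} is Kashiwara's \cite{K83}. The $\C[\Z^p]$-modules of step (3) are a form of C.~Sabbah's Alexander modules \cite{Sab}, and the commutative algebra applied to them goes back to M.~Lefranc \cite{Lef} and U.~Oberst \cite{Ob}. When slopes are allowed, L.~Wu \cite{Wu1,Wu2} compares Sabbah's complexes with relative $\cD$-modules, using among other tools a logarithmic Artin--Rees theorem, and D.~Davis and R.~Yang \cite{DY} construct an exact multivariate $V$-filtration. We do not use these theories.

\subsection{Two examples}

Regularity is assumed in the introduction and in the final corollary of \cite{Ko}, and it must be understood in the theorem too. Indeed, the module $\cO_\C[1/t]e^{1/t}$ has no algebraic nearby cycles, whereas its topological nearby cycles have dimension one.

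The map $z\mapsto(z,z)$ shows how step (3) fails in the presence of a slope. The nearby cycles of the constant sheaf form the space of all sequences $\Z\to\C$, and Nilsson coefficients give only the exponential polynomials.

\section{The $V$-multifiltration and the two nearby cycle functors}

This section contains the definitions, together with the properties of the multifiltration needed in Section~\ref{sec:comp}.

\subsection{The $V$-multifiltration of a module without slopes}

Our notation is as follows.
\begin{itemize}
\item $X$ is an open subset of $Y\times\C^p$, where $Y$ is a complex manifold with local coordinates $y_k$, and $\bpi=(t_1,\dots,t_p)$ is the projection to $\C^p$.
\item $H_i=\{t_i=0\}$, $\bH=(H_1,\dots,H_p)$, $D=\bigcup H_i$ and $X_0=\bigcap H_i$.
\item $I\sqcup J$ is a partition of $\{1,\dots,p\}$, and $X_I=\bigcap_{i\in I}H_i$.
\item $\partial_i=\partial_{t_i}$, $E_i=t_i\partial_i$, $s_i=-E_i-1$ and $\one=(1,\dots,1)$.
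\item $\cR\subset\cD_X$ is the subring generated by $\cO_X$, the $E_i$ and the $\partial_{y_k}$.
\item $\C$ is ordered lexicographically, so that $[-1,0[$ is a set of representatives of $\C/\Z$.
\end{itemize}
Our $\cR$-modules need not be coherent, and we argue on their stalks without changing the notation. The stalks of $\cR$ are Noetherian, since their graded rings for the order filtration are polynomial rings over $\cO_{X,x}$. For every polynomial $b$,
\begin{equation}\label{rel}
t_i\cR=\cR t_i,\qquad [s_i,\cR]\subset t_i\cR,\qquad b(s_i+1)\,t_i=t_i\,b(s_i).
\end{equation}

\begin{definition}
For an $\cR$-module $P$ and $a\in\C$, let $V^i_aP$ consist of the germs $m$ such that
\begin{equation}\label{bf}
b(s_i)m\in t_i\cR m
\end{equation}
for some nonzero polynomial $b$ whose roots are all $\le a$. Put $V^i_{<a}P=\bigcup_{a'<a}V^i_{a'}P$. We call $P$, or the pair $(\bH,P)$, \emph{without slopes} if $P=\bigcup_aV^i_aP$ for every $i$.
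\end{definition}

For coherent $\cD_X$-modules this is the condition of \cite{Mai,Ko}, and their canonical multifiltration is by definition $V_\al=\bigcap_iV^i_{\alpha_i}$. An operator is called \emph{locally finite} if each vector is killed by a nonzero polynomial in it.

\begin{lemma}\label{key}
Let $P$ be an $\cR$-module.
\begin{enumerate}
\item $V^i_aP$ is a submodule. A finitely generated submodule $U$ lies in it if and only if $b(s_i)U\subset t_iU$ for some $b\ne0$ with roots $\le a$.
\item If $P$ is without slopes, $V^i_aP$ is the smallest submodule $W$ such that $s_i$ is locally finite on $P/W$ with eigenvalues $>a$. The same holds for $V^i_{<a}P$, with eigenvalues $\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. By \eqref{rel}, $s$ acts $\cR$-linearly on $U/tU$, and $b(s)U\subset tU$ implies
\begin{equation}\label{bk}
b_k(s)U\subset t^kU,\qquad\text{where } b_k(s)=b(s)b(s+1)\cdots b(s+k-1).
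\end{equation}
If the roots of $b$ are $\le a$, so are those of $b_k$.

(1) If $U$ is generated by finitely many elements of $V_aP$, the product of their polynomials sends $U$ into $tU$. Conversely, suppose that $b(s)U\subset tU$, and let $m\in U$. The increasing chain of submodules $\{u\in U:t^ku\in\cR m\}$ is stationary, so $\cR m\cap t^kU\subset t\cR m$ for large $k$. Hence $b_k(s)m\in t\cR m$. Both assertions follow.

(2) Let $m\in P$ and $U=\cR m$, and choose $b\neq0$ with $b(s)U\subset tU$. Write $b=cd$, where the roots of $c$ are $>a$ and those of $d$ are $\le a$. The finitely generated submodule $U'=c(s)U+tU$ satisfies
\[
c(s+1)d(s)U'\subset c(s+1)tU=tc(s)U\subset tU'.
\]
Passing from $U$ to $U'$ thus lowers by $1$ the roots which exceed $a$. After finitely many such steps we reach a submodule of $V_aP$, by (1). The product of the successive polynomials $c$ has roots $>a$ and sends $m$ into $V_aP$. So $V_aP$ has the stated property.

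Now let $W$ have this property, and let $m\in V_aP$. Since $t$ lowers the eigenvalues of $s$ by $1$, it is locally nilpotent on $P/W$. For large $k$, \eqref{bk} gives $b_k(s)m\in\cR t^km\subset W$, where $b_k$ has roots $\le a$. As $b_k(s)$ is injective on $P/W$, we get $m\in W$. The proof for $V_{<a}P$ is the same.
\end{proof}

\begin{corollary}\label{exact}
The functors $V^i_a$ and $V^i_{<a}$ are exact on the abelian category of $\cR$-modules without slopes. On $V^i_aP/V^i_{<a}P$, the operator $t_i$ is zero and $s_i-a$ is locally nilpotent.
\end{corollary}

\begin{proof}
By definition, $V^i_aP'=P'\cap V^i_aP$ for $P'\subset P$. If $P\to P''$ is onto, the image of $V^i_aP$ lies in $V^i_aP''$ by definition, and contains it by minimality. The same applies to $V^i_{<a}$. By \eqref{rel}, $t_iV^i_a\subset V^i_{a-1}$. So the eigenvalues of $s_i$ on the quotient are $\le a$ by \eqref{bf}, and they are $\ge a$ by the lemma.
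\end{proof}

\subsection{Graded pieces and algebraic nearby cycles}

For $P$ without slopes, put
\[
V^I_\al P=\bigcap_{i\in I}V^i_{\alpha_i}P,\qquad
\gr^I_\al P=V^I_\al P\Big/\sum_{i\in I}V^i_{<\alpha_i}V^I_\al P .
\]
We omit $I$ when it is $\{1,\dots,p\}$. The functor $V^I_\al$ is the composite of the $V^i_{\alpha_i}$ in any order, so it is exact. Therefore $V^J_\al\gr^I_\al P$ is the quotient of $V_\al P$ by $\sum_{i\in I}V^i_{<\alpha_i}V_\al P$, and for $j\in J$ its submodule $V^j_{<\alpha_j}$ is the image of $V^j_{<\alpha_j}V_\al P$. It follows that
\begin{equation}\label{grgr}
\gr_\al P=\gr^J_\al\gr^I_\al P\qquad\text{as quotients of }V_\al P.
\end{equation}

\begin{definition}
The \emph{algebraic nearby cycles} of a $\cD_X$-module $\cM$ without slopes are the $\cD_{X_0}$-module
\[
\Psi_\bH\cM=\bigoplus_{\al\in[-1,0[^p}\gr_\al\cM,
\]
with the monodromies $T_i=\exp(-2\ii\pi E_i)=\exp(2\ii\pi s_i)$.
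\end{definition}

\begin{proposition}\label{alg}
If $(\bH,\cM)$ is without slopes, so are $(\bH_I,\cM)$ and $(\bH_J,\Psi_{\bH_I}\cM)$, and their filtrations are the $V^i$ defined with the ring $\cR$. Consequently
\[
\Psi_\bH\cM=\Psi_{\bH_J}\Psi_{\bH_I}\cM .
\]
If $\cM$ is regular holonomic, so are $\Psi_{\bH_I}\cM$ and $\Psi_\bH\cM$.
\end{proposition}

\begin{proof}
The ring $\cR_I$ attached to $\bH_I$ is generated by $\cR$ and the $\partial_j$, $j\in J$. Let $i\in I$. If $U$ is finitely generated over $\cR$ and $b(s_i)U\subset t_iU$, the same is true of $U+\partial_jU$, because $\cR+\partial_j\cR=\cR+\cR\partial_j$ and $\partial_j$ commutes with $s_i$ and $t_i$. So $V^i_a\cM$ is an $\cR_I$-submodule. It lies in its analogue for $\cR_I$ by definition, and contains it by minimality.

Let $\cR'\subset\cD_{X_I}$ be the ring attached to $\bH_J$ on $X_I$. The ring $\cR$ acts on $\gr^I_\al\cM$ through $\cR'[s_i:i\in I]$, and these $s_i$ are locally finite. Hence, for a germ $m$ of this module, $\cR m$ is finitely generated over $\cR'$. By Lemma~\ref{key}(1), if $m$ lies in $V^j_a$ for $\cR$, it does so for $\cR'$. The converse is clear.

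The equality now follows from \eqref{grgr}, and regularity from (R4), one hypersurface at a time.
\end{proof}

\subsection{Topological nearby cycles}

For a holomorphic map $\bff:X\to\C^p$, let $q:\widetilde X\to X$ be the pullback of $(z_i)\mapsto(e^{2\ii\pi z_i})$. For a complex of sheaves $\cF$, put
\[
\psi_\bff\cF=(q_*q^{-1}\cF)|_{\bff^{-1}(0)},\qquad
\Psi_\bff\cF=(Rq_*q^{-1}\cF)|_{\bff^{-1}(0)}.
\]
The second is the complex of \emph{topological nearby cycles}, and $z_i\mapsto z_i+1$ induces its monodromy $T_i$. There is a natural map $\psi_\bff\to\Psi_\bff$.

A germ of $\psi_\bpi\cF$ is a section of $\cF$ off $D$ which depends on determinations of all the $\log t_i$. Fixing those with index in $J$ near a point of $X_I\setminus\bigcup_{j\in J}H_j$ leaves a germ of $\psi_{\bpi_I}\cF$ at that point. This defines $\rho:\psi_\bpi\to\psi_{\bpi_J}\psi_{\bpi_I}$. Applied to an injective resolution and followed by $\psi_{\bpi_J}\to\Psi_{\bpi_J}$, it gives the usual base change morphism
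\[
\rho:\Psi_\bpi\cF\longrightarrow\Psi_{\bpi_J}\Psi_{\bpi_I}\cF .
\]
By construction, the two maps $\rho$ are compatible with $\psi\to\Psi$.

\subsection{Functions of Nilsson class}

Write $\ell_i=\log t_i=2\ii\pi z_i$ and $\ell=(\ell_1,\dots,\ell_p)$. For a $\cD_X$-module $\cM$ without slopes, put
\[
\cN=\bigoplus_{\al\in[-1,0[^p}\cO_X(*D)[\ell]\,t^{\al+\one},\qquad
N=\cM\otimes_{\cO_X}\cN=\bigoplus_\al\cM_\al,
\]
where $\cM_\al=\cM(*D)[\ell]\,t^{\al+\one}$. The monodromies of these multivalued functions act $\cD_X$-linearly on $N$. For $g\in\C[\ell]$, the Leibniz rule reads
\begin{equation}\label{leib}
s_i(m\,g\,t^{\al+\one})=\Big(\big((s_i-\alpha_i-1)m\big)\,g-m\,\frac{\partial g}{\partial\ell_i}\Big)t^{\al+\one}.
\end{equation}

\begin{proposition}\label{VN}
The module $N$ is without slopes, and
\[
V_{-\one}\cM_\al=(V_\al\cM)[\ell]\,t^{\al+\one},\qquad
\gr_{-\one}\cM_\al=(\gr_\al\cM)[\ell]\,t^{\al+\one}.
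\]
\end{proposition}

\begin{proof}
If $m$ satisfies \eqref{bf}, then $t^\bk m$ satisfies it with $b(s_i+k_i)$. So the localizations of $\cM$ are without slopes. The kernel and cokernel of $\cM\to\cM[1/t_i]$ are $t_i$-torsion, and
\[
\partial_i^kt_i^k=(-1)^ks_i(s_i-1)\cdots(s_i-k+1).
\]
By minimality, $V^i_a$ vanishes on them for $a<0$. Inverting the $t_i$ one by one and using exactness, we see that $\cM$ and $\cM(*D)$ have the same $V_\al$ and $\gr_\al$ whenever all $\alpha_i<0$. We may therefore suppose that $\cM=\cM(*D)$.

Let $U\subset V^i_a\cM$ be finitely generated, with $b$ as in Lemma~\ref{key}(1). The elements of $U[\ell]t^{\al+\one}$ of degree $\le k$ in $\ell$ form a finitely generated $\cR$-module $U'$. By \eqref{leib}, $b(s_i+\alpha_i+1)^{k+1}U'\subset t_iU'$. Hence
\[
(V^i_a\cM)[\ell]\,t^{\al+\one}\subset V^i_{a-\alpha_i-1}\cM_\al ,
\]
and $\cM_\al$ is without slopes. On the quotient of $\cM_\al$ by the left side, \eqref{leib} shows that $s_i$ is locally finite with eigenvalues $>a-\alpha_i-1$. By minimality the inclusion is an equality, and both formulas follow.
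\end{proof}

\section{The comparison morphism}\label{sec:comp}

From now on $\cM$ is regular holonomic, $(\bH,\cM)$ is without slopes, and $\cF=\DR_X\cM$. We examine the morphisms of \cite{Ko} in turn, and then their behaviour under iteration.

\subsection{Passing to the graded piece}

For an $\cR$-module $P$, let
\[
K(P)=\big(\Omega_X^\bullet(\log D)\otimes_{\cO_X}P\big)\big|_{X_0}.
\]
Locally this is the Koszul complex of the commuting operators $E_i$ and $\partial_{y_k}$. Each $t_i$ is invertible on $N$, shifts $V^i$ by $1$ and preserves the other filtrations. Thus $K(N)=(\DR_XN)|_{X_0}$, and $K(V_{-\one}N)$ and $K(\gr_{-\one}N)$ are the complexes $\bigoplus\DR_{X_0}i^\#\cM_\al$ and $\bigoplus\DR_{X_0}i^\dagger\cM_\al$ of \cite{Ko}, written in the basis $dt_i/t_i$.

\begin{proposition}\label{graded}
The maps $K(\gr_{-\one}N)\leftarrow K(V_{-\one}N)\to K(N)$ are quasi-isomorphisms.
\end{proposition}

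\begin{proof}
Take stalks at $x\in X_0$. Write $V=V_{-\one}N$ and $G=\gr_{-\one}N$, and let a hat denote the exact functor $\widehat\cO_{X,x}\otimes_{\cO_{X,x}}(\cdot)$. Consider the commutative diagram
\[
\xymatrix{
K(G)\ar[d]&K(V)\ar[l]\ar[r]\ar[d]&K(N)\ar[d]\\
K(\widehat G)&K(\widehat V)\ar[l]\ar[r]&K(\widehat N).}
\]

The module $N/V$ has a finite filtration whose $i$-th quotient embeds in $N/V^i_{-1}N$. There $s_i$ is locally finite with eigenvalues $>-1$, and $t_i$ is locally nilpotent. By Lemma~\ref{formal}(1), both horizontal arrows on the right are quasi-isomorphisms.

The kernel $\sum_iV^i_{<-1}V$ of $V\to G$ is filtered by its partial sums, and the $i$-th quotient $W$ satisfies $W=V^i_{<-1}W$. By Lemma~\ref{formal}(2), $K(\widehat V)\to K(\widehat G)$ is a quasi-isomorphism.

The two outer vertical arrows are quasi-isomorphisms by (R3). For the right one, $N$ is a directed union of regular holonomic modules. For the left one, filter by the degree in the $dt_i/t_i$. The graded pieces of $K(G)$ are sums of shifts of $\DR_{X_0}G$, and as a $\cD_{X_0}$-module $G$ is a direct sum of regular holonomic modules $\gr_\al\cM$.

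Hence the middle vertical arrow, and then $K(V)\to K(G)$, are quasi-isomorphisms.
\end{proof}

\subsection{The morphism Nils}

Let $\nu_i$ be the locally nilpotent operator $s_i-\alpha_i$ of $\gr_\al\cM$. Using Proposition~\ref{VN}, define
\[
\Phi:\gr_\al\cM\to\gr_{-\one}\cM_\al,\qquad
\Phi(m)=\Big(\exp\big({\textstyle\sum_i}\ell_i\nu_i\big)m\Big)\,t^{\al+\one}.
\]

\begin{proposition}\label{nils}
The map $\Phi$ induces a quasi-isomorphism
\[
\Nils:\DR_{X_0}\Psi_\bH\cM\to K(\gr_{-\one}N)
\]
which commutes with the $T_i$.
\end{proposition}

\begin{proof}
By \eqref{leib}, $E_i$ acts on $(\gr_\al\cM)[\ell]t^{\al+\one}$ as $\partial/\partial\ell_i-\nu_i$. The $\cD_{X_0}$-linear automorphism $\exp(\sum\ell_i\nu_i)$ conjugates $\partial/\partial\ell_i$ into this operator. So the first assertion is the Poincar\'e lemma for $\C[\ell]$. Replacing $\ell_i$ by $\ell_i+2\ii\pi$ gives $T_i\Phi(m)=e^{2\ii\pi\alpha_i}\Phi(e^{2\ii\pi\nu_i}m)=\Phi(T_im)$.
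\end{proof}

\subsection{The morphism Topo}

A section $g$ of $\cN$ is a holomorphic function on $\widetilde X$. The rule $\omega\otimes m\otimes g\mapsto g\,\omega\otimes m$ defines
\[
\Topo:K(N)\longrightarrow\psi_\bpi\cF\longrightarrow\Psi_\bpi\cF,
\]
which commutes with the $T_i$ by construction.

\begin{proposition}\label{topo}
The morphism $\Topo$ is an isomorphism.
\end{proposition}

\begin{proof}
Write $q=\iota\circ\varpi$, where $\iota:X\setminus D\to X$ is the inclusion and $\varpi$ is a covering with group $\Z^p$. Let $c$ run through the polynomials in one variable with $c(0)\ne0$, ordered by divisibility. Let $\cL_c\subset\varpi_*\C$ be the common kernel of $c(T_1),\dots,c(T_p)$.

Number the sheets locally by $\boldsymbol n\in\Z^p$. A basis of $\cL_c$ is then given by the sequences $e^{2\ii\pi\al\cdot\boldsymbol n}\boldsymbol n^\bk$, where each $k_i$ is less than the multiplicity of $e^{2\ii\pi\alpha_i}$ as a root of $c$. For the same pairs $(\al,\bk)$, the functions $\ell^\bk t^{\al+\one}$ span a regular meromorphic connection $\cN_c\subset\cN$, and $\cN=\bigcup_c\cN_c$. On the sheet $\boldsymbol n$ these functions become $e^{2\ii\pi\al\cdot\boldsymbol n}(\ell+2\ii\pi\boldsymbol n)^\bk t^{\al+\one}$. A triangular change of basis therefore shows that $\iota^{-1}\cN_c=\cL_c\otimes\cO$ inside $\varpi_*\cO_{\widetilde X}$.

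By (R2), $\DR_X(\cM\otimes\cN_c)\simeq R\iota_*(\cL_c\otimes\iota^{-1}\cF)$. So at $x\in X_0$ the map induced by $\Topo$ in degree $k$ is the natural map
\begin{equation}\label{lim}
\varinjlim_c R^k\iota_*(\cL_c\otimes\iota^{-1}\cF)_x\longrightarrow\mathcal H^k(\Psi_\bpi\cF)_x .
\end{equation}
By Propositions~\ref{graded} and~\ref{nils}, its source is isomorphic to $\mathcal H^k(\DR_{X_0}\Psi_\bH\cM)_x$, which is finite-dimensional by (R1). Lemma~\ref{finite} now shows that \eqref{lim} is bijective.
\end{proof}

\subsection{The comparison theorem}

The chain of morphisms of \cite[\S3.4]{Ko} is
\begin{equation}\label{chain}
\DR_{X_0}\Psi_\bH\cM\xrightarrow{\Nils}K(\gr_{-\one}N)\leftarrow K(V_{-\one}N)\to K(N)\xrightarrow{\Topo}\Psi_\bpi\DR_X\cM .
\end{equation}

\begin{theorem}[Kochersperger]\label{main}
Let $\cM$ be a regular holonomic $\cD_X$-module such that $(\bH,\cM)$ is without slopes.
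\begin{enumerate}
\item The four morphisms of \eqref{chain} are isomorphisms in the derived category and commute with the $T_i$. They define
\[
\comp:\DR_{X_0}\Psi_\bH\cM\xrightarrow{\ \sim\ }\Psi_\bpi\DR_X\cM .
\]
\item For a partition $I\sqcup J$, let $\comp_I$ and $\comp_J$ be the isomorphisms attached to $(\bH_I,\cM)$ and $(\bH_J,\Psi_{\bH_I}\cM)$. The following diagram commutes and consists of isomorphisms:
\[
\xymatrix@C=4em{
\DR_{X_0}\Psi_\bH\cM\ar[rr]^-{\comp}\ar@{=}[d]&&\Psi_\bpi\DR_X\cM\ar[d]^\rho\\
\DR_{X_0}\Psi_{\bH_J}\Psi_{\bH_I}\cM\ar[r]^-{\comp_J}&
\Psi_{\bpi_J}\DR_{X_I}\Psi_{\bH_I}\cM\ar[r]^-{\Psi_{\bpi_J}(\comp_I)}&
\Psi_{\bpi_J}\Psi_{\bpi_I}\DR_X\cM .}
\]
Since $I$ and $J$ may be exchanged, the iterated comparison is independent of the order.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Propositions~\ref{graded}, \ref{nils} and~\ref{topo}. The two middle arrows commute with the $T_i$ by functoriality.

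(2) We first shorten \eqref{chain}. By Proposition~\ref{VN}, the complex $C=K(V_{-\one}N)$ is spanned by the germs $\omega\otimes mg$, where $\omega$ is a logarithmic form, $m\in V_\al\cM$ and $g=\ell^\bk t^{\al+\one}$. Put $\varepsilon(g)=1$ if $\bk=0$, and $\varepsilon(g)=0$ otherwise. Let $r(\omega)$ be the form on $X_0$ obtained by setting every $t_i$ and $dt_i/t_i$ equal to zero. We have maps of complexes
\begin{align*}
\kappa&:C\to\DR_{X_0}\Psi_\bH\cM,&\omega\otimes mg&\mapsto\varepsilon(g)\,r(\omega)\otimes[m],\\
\tau&:C\to\psi_\bpi\cF,&\omega\otimes mg&\mapsto g\,\omega\otimes m .
\end{align*}
The map $\kappa$ factors through $K(\gr_{-\one}N)$, where it is a left inverse of $\Nils$. So $\kappa$ is a quasi-isomorphism, and $\comp=\tau\kappa^{-1}$ once $\tau$ is followed by $\psi_\bpi\to\Psi_\bpi$.

By Proposition~\ref{alg}, the same construction gives $(C_I,\kappa_I,\tau_I)$ on $X_I$ for the pair $(\bH_I,\cM)$, and $(C_J,\kappa_J,\tau_J)$ on $X_0$ for the pair $(\bH_J,\Psi_{\bH_I}\cM)$. Separate the variables by writing $g=g_Ig_J$, and define
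\begin{align*}
v&:C\to C_J,&\omega\otimes mg&\mapsto\varepsilon(g_I)\,r_I(\omega)\otimes[m]_I\,g_J,\\
u&:C\to\psi_{\bpi_J}C_I,&\omega\otimes mg&\mapsto(g_J\,\omega)\otimes mg_I .
\end{align*}
Here $r_I$ sets $t_i$ and $dt_i/t_i$ equal to zero for $i\in I$ only, and $[m]_I\in V^J_\al\gr^I_\al\cM$ is the class of $m$. In the second line, $g_J\,\omega$ is regarded as a multivalued form off $\bigcup_{j\in J}H_j$. The map $v$ commutes with the differentials because $mg\mapsto\varepsilon(g_I)[m]_Ig_J$ commutes with the $\partial_{y_k}$ and the $E_j$, $j\in J$. The map $u$ does so by the Leibniz rule. We have
\[
\kappa_J\,v=\kappa,\qquad
\tau_J\,v=\psi_{\bpi_J}(\kappa_I)\,u,\qquad
\psi_{\bpi_J}(\tau_I)\,u=\rho\,\tau .
\]
Indeed, on $\omega\otimes mg$ both sides of these identities take the respective values
\[
\varepsilon(g)\,r(\omega)\otimes[m],\qquad
\varepsilon(g_I)\,g_J\,r_I(\omega)\otimes[m]_I,\qquad
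g\,\omega\otimes m .
\]
Composing with the natural maps $\psi\to\Psi$, we obtain in the derived category
\[
\rho\,\tau\kappa^{-1}
=\Psi_{\bpi_J}(\tau_I)\,u\,\kappa^{-1}
=\Psi_{\bpi_J}(\tau_I\kappa_I^{-1})\,\tau_J\,v\,\kappa^{-1}
=\Psi_{\bpi_J}(\tau_I\kappa_I^{-1})\,\tau_J\kappa_J^{-1}.
\]
Thus the diagram commutes. Its other arrows are isomorphisms by (1), so $\rho$ is one too.
\end{proof}

Now let $X$ be any complex manifold and $\bff:X\to\C^p$ a holomorphic map, with graph embedding $i_\bff:X\to X\times\C^p$. Put $\Psi^{\mathrm{alg}}_\bff\cM=\Psi_\bH i_{\bff+}\cM$. Our convention on degrees gives $\DR(i_{\bff+}\cM)\simeq i_{\bff*}\DR_X\cM[-p]$. To fix the signs, $[-p]$ stands for the tensor product with the line $\C\,dt_1\wedge\dots\wedge dt_p$ in degree $p$, and partial shifts are composed by the exterior product.

\begin{corollary}\label{graph}
Let $\cM$ be regular holonomic, with $(\bH,i_{\bff+}\cM)$ without slopes. There is an isomorphism
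\[
\DR_X\Psi^{\mathrm{alg}}_\bff\cM\simeq\Psi_\bff\DR_X\cM\,[-p]
\]
which commutes with the monodromies. It agrees with the comparison along $\bff_I$ followed by the comparison along $\bff_J$, for every partition. Hence it agrees with the comparison along $f_1,\dots,f_p$ taken one by one in any order.
\end{corollary}

\begin{proof}
Apply the theorem to $i_{\bff+}\cM$, and use the fact that topological nearby cycles commute with direct image by a closed embedding. It remains to identify the intermediate step of the iteration.

Put $\cM'=i_{\bff_I+}\cM$. In the coordinates $(x,t_I,t_J-\bff_J)$ we have $i_{\bff+}\cM=\cM'[\partial_J]\delta$. Taking the coefficient of $\delta$ shows that $m$ and $m\delta$ satisfy the same equations \eqref{bf} relative to $\bH_I$. So $(\bH_I,\cM')$ is without slopes, and $(V^i_a\cM')[\partial_J]\delta\subset V^i_a\,i_{\bff+}\cM$ for $i\in I$. By minimality this is an equality. Therefore
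\[
\Psi_{\bH_I}i_{\bff+}\cM=i_{\bff_J+}\Psi^{\mathrm{alg}}_{\bff_I}\cM .
\]
The de Rham complex of a module is identified with that of its direct image by
\[
\omega\otimes m\longmapsto\omega\wedge\bigwedge_{j\in J}d(t_j-f_j)\otimes m\delta,
\]
and this map commutes with the formulas for $\kappa_I$ and $\tau_I$. So $\comp_I$ for $i_{\bff+}\cM$ is the direct image of $\comp_I$ for $\cM'$, as required. The last assertion follows by induction on $p$.
\end{proof}

\appendix

\section{Formal Koszul complexes}

We work with stalks at $x\in X_0$. Tensor products are over $\cO=\cO_{X,x}$, with $\cR$ acting by the Leibniz rule, and $\widehat W=\widehat\cO\otimes W$.

\begin{lemma}\label{formal}
Let $W$ be an $\cR$-module and $1\le i\le p$.
\begin{enumerate}
\item Suppose that $t_i$ is locally nilpotent on $W$, and that $s_i$ is locally finite without the eigenvalue $-1$. Then $K(W)$ and $K(\widehat W)$ are acyclic.
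\item If $W=V^i_{<-1}W$, then $K(\widehat W)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\widehat W$ is spanned by the $g\otimes w$ with $g$ independent of $t_i$. So on both $W$ and $\widehat W$ the operator $E_i$ is locally finite with nonzero eigenvalues, hence bijective. A Koszul complex is acyclic as soon as one of its operators is bijective.

(2) By passing to a directed union, we may suppose that $W$ is finitely generated. By \eqref{bk}, part (1) applies to the $t_i$-torsion submodule of $W$, so we may also suppose that $t_i$ is injective on $W$. By \eqref{bk} again, part (1) applies to each $W/t_i^kW$.

Choose a resolution $L_\bullet\to W$ by free $\cR$-modules of finite rank. They are free over $\cO$ as well. Let $n=\dim X$. For any $\cR$-module $B$, the complex $K(B\otimes\cR)$ has cohomology only in degree $n$, where it is $B\otimes1$. Indeed, its graded complex for the order filtration of $\cR$ is the Koszul complex of the variables on $B[\xi_1,\dots,\xi_n]$. Hence, if $\mathrm{Tor}^\cO_{>0}(B,W)=0$, the complex $K(B\otimes W)[n]$ is quasi-isomorphic to
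\[
S(B)=H^nK(B\otimes L_\bullet).
\]
The terms of $S(B)$ are finite sums of copies of $B$, functorially in $B$.

This applies to $B=\widehat\cO$ by flatness, and to $B=\widehat\cO/t_i^k\widehat\cO$ because $t_i$ is injective on $W$. The complexes $S(\widehat\cO/t_i^k\widehat\cO)$ are therefore acyclic. They form a tower with surjective transition maps, so their inverse limit $S(\widehat\cO)$ is acyclic.
\end{proof}

\section{A finiteness criterion}

We keep the notation $\iota$ and $\cL_c$ from the proof of Proposition~\ref{topo}.

\begin{lemma}\label{finite}
Let $\cF$ be any constructible complex on $X$, and let $x\in X_0$. If the source of \eqref{lim} is finite-dimensional, then \eqref{lim} is bijective.
\end{lemma}

\begin{proof}
Let $A=\C[T_1^{\pm1},\dots,T_p^{\pm1}]$. For a finitely generated $A$-module $Q$, write $Q^*=\mathrm{Hom}_\C(Q,\C)$. Let $Q^\circ\subset Q^*$ consist of the forms which vanish on $\mathfrak aQ$ for some ideal $\mathfrak a$ of finite codimension. The ideals $\mathfrak a_c=(c(T_1),\dots,c(T_p))$ are cofinal among these ideals. We need two properties.
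\begin{itemize}
\item \emph{The functor $Q\mapsto Q^\circ$ is exact.} Left exactness is clear. Let $Q'\subset Q$. By the Artin--Rees lemma, a form on $Q'$ which kills $\mathfrak aQ'$ kills $Q'\cap\mathfrak a^rQ$ for large $r$, so it extends to $Q/\mathfrak a^rQ$.
\item \emph{$Q^\circ$ separates the points of $Q$.} Let $h\ne0$, and let $\mathfrak m$ be a maximal ideal containing the annihilator of $h$. By Krull's intersection theorem, $h\notin\mathfrak m^rQ$ for some $r$, and $\mathfrak m^r$ has finite codimension.
\end{itemize}

By \cite[\S\S8.1--8.2]{KS}, we can triangulate $X$ so that $x$ is a vertex, $D$ is a subcomplex, and $\cF$ is represented by a bounded complex of sheaves $\cF^r$ which are constant of finite rank on each open simplex. Let $B$ be the image of the open star of $x$ under a homothety with centre $x$ and small ratio. These sets form a basis of neighbourhoods of $x$.

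For each simplex $\sigma\not\subset D$ having $x$ as a vertex, let $B_\sigma$ be the intersection of $B$ with the open star of $\sigma$. The $B_\sigma$ form a finite cover of $B\setminus D$ by contractible open sets, stable under nonempty intersection. If a sheaf $\mathcal G$ is constant on the open simplices, then $R\Gamma(B_\sigma,\mathcal G)$ is its stalk $\mathcal G_\sigma$ along $\sigma$ \cite[\S8.1]{KS}.

The total \v Cech complex of $q^{-1}\cF$ for the cover $(q^{-1}B_\sigma)$ is therefore independent of $B$ and computes $(\Psi_\bpi\cF)_x$. Its terms are finite sums of spaces of functions $\Z^p\to\cF^r_\sigma$. Its differentials are finite sums of translations composed with linear maps on the values. So it is of the form $Q_\bullet^*$, for a complex $Q_\bullet$ of free $A$-modules of finite rank. The subcomplex killed by $\mathfrak a_c$ is the \v Cech complex of $\cL_c\otimes\iota^{-1}\cF$ for the cover $(B_\sigma)$.

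Thus \eqref{lim} is induced by $Q_\bullet^\circ\subset Q_\bullet^*$. By exactness, it is the inclusion $H^\circ\subset H^*$ with $H=H_k(Q_\bullet)$. If $H^\circ$ is finite-dimensional, the separation property gives $\dim H\le\dim H^\circ$, and so $H^\circ=H^*$.
\end{proof}

\begin{thebibliography}{Wu26}

\bibitem[Bj93]{Bj} J.-E. Bj\"ork, \emph{Analytic $\cD$-modules and applications}, Kluwer, 1993.

\bibitem[DY26]{DY} D. Davis and R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[Ka75]{K75} M. Kashiwara, \emph{On the maximally overdetermined system of linear differential equations, I}, Publ. RIMS \textbf{10} (1975), 563--579.

\bibitem[Ka83]{K83} M. Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 134--142.

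\bibitem[KK81]{KK} M. Kashiwara and T. Kawai, \emph{On holonomic systems of microdifferential equations, III}, Publ. RIMS \textbf{17} (1981), 813--979.

\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ko16]{Ko} M. Kochersperger, \emph{Th\'eor\`eme de comparaison pour les cycles proches par un morphisme sans pente}, arXiv:1612.07473.

\bibitem[Le58]{Lef} M. Lefranc, \emph{Analyse spectrale sur $Z_n$}, C. R. Acad. Sci. Paris \textbf{246} (1958), 1951--1953.

\bibitem[Mai13]{Mai} Ph. Maisonobe, \emph{Cycles \'evanescents alg\'ebriques et topologiques par un morphisme sans pente}, J. Singul. \textbf{7} (2013), 157--189.

\bibitem[MM04]{MM} Ph. Maisonobe and Z. Mebkhout, \emph{Le th\'eor\`eme de comparaison pour les cycles \'evanescents}, S\'emin. Congr. \textbf{8}, Soc. Math. France, 2004, 311--389.

\bibitem[Mal83]{Mal} B. Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque \textbf{101--102} (1983), 243--267.

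\bibitem[Na20]{Nad} D. Nadler, \emph{A microlocal criterion for commuting nearby cycles}, arXiv:2003.11477.

\bibitem[Ob95]{Ob} U. Oberst, \emph{Variations on the fundamental principle for linear systems of partial differential and difference equations with constant coefficients}, Appl. Algebra Engrg. Comm. Comput. \textbf{6} (1995), 211--243.

\bibitem[Sab90]{Sab} C. Sabbah, \emph{Modules d'Alexander et $\cD$-modules}, Duke Math. J. \textbf{60} (1990), 729--814.

\bibitem[Sai88]{Sai} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.

\bibitem[Wu21]{Wu1} L. Wu, \emph{Riemann--Hilbert correspondence for Alexander complexes}, arXiv:2104.06941.

\bibitem[Wu26]{Wu2} L. Wu, \emph{Generalized nearby cycles via relative and logarithmic $\cD$-modules}, with an appendix by C. Sabbah, arXiv:2602.05314.

\end{thebibliography}

\end{document}
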